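# Sharp return-time asymptotics for transient one-dimensional random walk in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterson characterized when the return time of a transient random walk in an i.i.d. environment on ℤ has finite mean, given that it is finite. Under the same hypotheses we characterize all its moments and prove his conjecture on excursions to the right. Whenever local drifts of both signs occur, we determine the averaged tail of the return time up to constants, with no Cramér or regularity condition. When an associated perpetuity has a regularly varying tail, we obtain exact asymptotics and a local limit theorem with explicit constants.

## 1. Introduction

Let $(\omega_x)_{x\in\mathbb Z}$ be i.i.d. in $(0,1)$, with law $P$ and expectation $E$. Under the quenched law $P_\omega$, the walk $X$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and otherwise to $x-1$. The averaged law is $\mathbb P=E[P_\omega]$. Put
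$$\rho_x=\frac{1-\omega_x}{\omega_x},\qquad \rho=\rho_0,\qquad \mathfrak R=\inf\{n\ge1:X_n=0\}.$$
As in [Pe], we assume throughout that
$$\mu:=-E\log\rho\in(0,\infty).$$
Then $X_n\to+\infty$, with positive speed if and only if $E\rho<1$ [So]. Define
$$\Pi_0=1,\quad \Pi_k=\rho_1\cdots\rho_k,\quad A=\sum_{k\ge0}\Pi_k,\quad M=\max_{k\geq 0}\Pi_k,\quad G(t)=P(A>t).$$

### Previous results

Peterson [Pe] proved that $E_\omega[\mathfrak R\mid\mathfrak R<\infty]<\infty$ a.s., and that $\mathbb E[\mathfrak R\mid\mathfrak R<\infty]<\infty$ if and only if $E\rho<1$. He conjectured that
$$\mathbb E[\mathfrak R\mid X_1=1,\ \mathfrak R<\infty]<\infty\iff E\rho<1,$$
and proved this except when $E\rho=1$ and $E[\rho\log\rho]=\infty$.

An excursion to the left corresponds to a subcritical branching process in random environment. Under Cramér's condition $E\rho^\kappa=1$ and further assumptions, power tails for such processes are classical [KKS, Af, BD]. I claim no novelty for the tail order $t^{-\kappa}$ of left excursions in that case. An excursion to the right must return against the drift, and for it I know of no averaged result going beyond [Pe].

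On the quenched side, Gantert and Peterson [GP] proved $P_\omega(X_{2n}=0)=\exp(-n^{\kappa/(1+\kappa)+o(1)})$ for uniformly elliptic environments with $P(\rho>1)>0$.

### New results

**Theorem 1.** If $P(\rho>1)>0$, there are constants $0<c<C<\infty$ such that for all $t\ge1$,
$$c\,G(t)\le\mathbb P(X_1=1,\ t<\mathfrak R<\infty)\le\mathbb P(t<\mathfrak R<\infty)\le C\,P(M\ge t)\le C\,G(t).$$

**Corollary 2.** For every $p>0$, whether or not $P(\rho>1)>0$,
$$\mathbb E[\mathfrak R^p\mid\mathfrak R<\infty]<\infty\iff\mathbb E[\mathfrak R^p\mid X_1=1,\ \mathfrak R<\infty]<\infty\iff E\rho^p<1.$$

The case $p=1$ contains Peterson's averaged theorem and proves his conjecture.

Suppose next that $G$ is regularly varying with index $-\kappa<0$. Then $E\rho^\kappa\le1$ (see Section 5), so we may take i.i.d. variables $\eta_i\ge0$ with law
$$Ef(\eta)=E[\rho^\kappa f(1/\rho)]+(1-E\rho^\kappa)f(0).$$
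Set $V=1+\eta_1+\eta_1\eta_2+\cdots$.

**Theorem 3.** (a) Suppose that $G$ is regularly varying with index $-\kappa<0$ and that $\log\rho$ is non-arithmetic. Then, as $n\to\infty$,
$$\mathbb P(2n<\mathfrak R<\infty\mid X_1=\pm1)\sim c_\pm G(n),\qquad \mathbb P(\mathfrak R=2n\mid X_1=\pm1)\sim\kappa c_\pm\frac{G(n)}n,$$
where the constants are positive and finite, and
$$c_-=\Gamma(1+\kappa)\,E[V^{\kappa-1}],\qquad c_+=\frac{\Gamma(\kappa)}{\mu}\,E[V^\kappa-(V-1)^\kappa]\,E[1/A].$$

(b) If $G$ is slowly varying, then
$$\mathbb P(t<\mathfrak R<\infty\mid X_1=1)\sim E[1/A]\,G(t),\qquad \mathbb P(\mathfrak R>t\mid X_1=-1)=o(G(t)).$$

In the non-arithmetic case, part (a) applies under Kesten's condition $E\rho^\kappa=1$, $E[\rho^\kappa\log^+\rho]<\infty$, which gives $G(t)\sim Ct^{-\kappa}$ [Ke, Go]. It also applies to the classes treated by Kevei [Kv], in which $E[\rho^\kappa\log^+\rho]=\infty$ or $E\rho^\kappa<1$.

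**Example.** Let $\omega_0\sim\mathrm{Beta}(a,b)$ with $\kappa=a-b>0$. Then $\eta$ has the law of $\rho$, and $1/A\sim\mathrm{Beta}(\kappa,b)$ [CL]. Theorem 3 gives $c_+/c_-=b/a$ and
$$\mathbb P(\mathfrak R=2n)\sim\frac{2\,\Gamma(1+\kappa)}{(a+b)\,\mathrm B(\kappa,b)^2}\,n^{-1-\kappa}.$$

Finally, Peterson's quenched theorem has the following optimal form.

**Theorem 4.** Almost surely, $E_\omega[\mathfrak R^p\mid\mathfrak R<\infty]<\infty$ for all $p>0$. On the other hand, if $\phi>0$ is nondecreasing and $\log\phi(t)/\log t\to\infty$, there is an i.i.d. environment with $\mu=1$ for which $E_\omega[\phi(\mathfrak R)\mid\mathfrak R<\infty]=\infty$ a.s.

The proofs use the branching description of excursions [Ha, KKS], exponential tilting as in [Go], and the idea that the time spent in one deep trap is nearly exponential [ESZ]. Cramér's condition is replaced by the supermultiplicativity of $P(M\ge t)$.

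**Notation.** Let $\mathcal F_k=\sigma(\rho_1,\dots,\rho_k)$ and
$$A_k=\sum_{i\ge k}\Pi_i/\Pi_k,\qquad B_k=\sum_{i=0}^k\Pi_i/\Pi_k.$$
The sequence $\Pi_kA_k$ decreases, and $B_k$ is $\mathcal F_k$-measurable. For a stopping time $\sigma$, on $\{\sigma<\infty\}$ the variable $A_\sigma$ is independent of $\mathcal F_\sigma$ and has the law of $A$. Constants $c,C$ may change from line to line.

We also use the standard fact
$$EA^p<\infty\iff E\rho^p<1.\tag{1}$$
Sufficiency follows from Minkowski's inequality, or from subadditivity if $p<1$. For necessity, $A=1+\rho_1A_1$ gives $EA^p>E\rho^p\,EA^p$ whenever $EA^p<\infty$.

## 2. Excursions as branching processes

Given positive numbers $r_0=1,r_1,r_2,\dots$, put
$$s_k=\sum_{i=0}^kr_i,\qquad u_k=\sum_{i\ge k}r_i\in(0,\infty].$$
Consider the chain on $\{0,1,\dots\}$ that steps from $0$ to $1$, and from $k\ge1$ steps up with probability $p_k=r_{k-1}/(r_{k-1}+r_k)$ and otherwise down.

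Let $Z$ be the branching process with $Z_0=1$ in which an individual of generation $k-1$ has $i$ children with probability $p_k^i(1-p_k)$. Put
$$Y=\sum_kZ_k,\qquad J=\sup\{k:Z_k>0\}.$$
The usual bijection between excursions of length $2n$ and plane trees with $n$ vertices preserves probabilities. So the return time of the chain has the law of $2Y$. We write $P_\omega$ also for the law of $Z$ given $r$.

The generating function $f_{k,n}$ of the number of generation-$n$ descendants of one individual of generation $k$ satisfies
$$\frac{r_k}{1-f_{k,n}(z)}=r_k+\dots+r_{n-1}+\frac{r_n}{1-z}.$$
This is immediate for $n=k+1$ and follows in general by iteration. Hence, for integers $m\ge0$,
$$P_\omega(Z_k>m)=\frac1{s_k}\Big(1-\frac{r_k}{s_k}\Big)^m,\qquad P_\omega(Y<\infty\mid Z_0,\dots,Z_k)=\Big(1-\frac{r_k}{u_k}\Big)^{Z_k}.\tag2$$
By the formulas for the mean and variance of a geometric variable, $W_k=r_kZ_k$ is a mean-one martingale with
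$$E_\omega(W_k-W_{k-1})^2=r_{k-1}+r_k.\tag3$$

We use two choices of $r$.

* **Right excursions:** $r_k=\Pi_k$, and we write $Y^+$ for $Y$. Here $s_k/r_k=B_k$ and $u_k/r_k=A_k$.
* **Left excursions:** after relabelling $\rho_{-k}$ as $\rho_k$, we have $r_k=1/\Pi_k$, and we write $Y^-$ for $Y$. Here $u_k=\infty$, so $Y^-<\infty$ a.s.

Since $\omega_0$ is independent of the other sites, the averaged law of $\mathfrak R$ given $X_1=\pm1$ is that of $2Y^\pm$. By (2), $P_\omega(k\le J<\infty)=1/s_k-1/u_0$. Therefore
$$P_\omega(k\le J<\infty)\le\begin{cases}\Pi_kA_k/s_k&\text{(right)},\\ \Pi_k&\text{(left)}.\end{cases}\tag4$$

**Lemma 5.** For $q\ge1$ and $k\le n<\infty$,
$$E_\omega[Z_k^q\mid J=n]^{1/q}\le C_q\,(s_k\wedge u_k)/r_k.$$

*Proof.* Let $x=1-r_k/s_k$, $\alpha=f_{k,n+1}(0)$ and $\beta=f_{k,n}(0)$. As a function of $z\ge1$,
$$P_\omega(Z_k=z,\ J=n)\ \propto\ x^{z-1}(\alpha^z-\beta^z)\ \propto\sum_{i+j=z-1}(x\alpha)^i(x\beta)^j.$$
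So, given $J=n$, $Z_k-1$ is a sum of two independent geometric variables with ratios $x\alpha$ and $x\beta$. Since $\beta\le\alpha\le1-r_k/u_k$, both ratios are at most $1-1/m$, where $m=(s_k\wedge u_k)/r_k\ge1$. Such a geometric variable has $L^q$ norm at most $C_qm$. ∎

For left excursions, $\sum_{k\le n}s_k/r_k=\sum_{j\le k\le n}\Pi_k/\Pi_j\le\sum_{j\le n}A_j$. Minkowski's inequality thus gives
$$E_\omega[(Y^-)^q\mid J]\le C\Big(\sum_{j\le J}A_j\Big)^q.\tag5$$
For right excursions and any index set $I$ determined by $\omega$, it gives, on $\{J<\infty\}$,
$$E_\omega\Big[\Big(\sum_{k\in I}Z_k\Big)^q\,\Big|\,J\Big]\le C\Big(\sum_{k\in I,\ k\le J}A_k\wedge B_k\Big)^q.\tag6$$

## 3. Estimates on the environment

If $P(\rho>1)>0$, let $F(t)=P(M\ge t)$. Otherwise $M=1$, and we let $F(t)=1\wedge t^{-\gamma}$ for an arbitrary fixed $\gamma>0$.

In both cases $F$ is positive and nonincreasing, equals $1$ on $(0,1]$, tends to $0$, and satisfies
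$$P(M\ge t)\le F(t),\qquad F(s)F(t)\le F(st)\qquad(s,t>0).\tag7$$
In the first case, the last inequality is the strong Markov property at the first $k$ with $\Pi_k\ge s$.

Set
$$\gamma=-\log F(e),\qquad q=\gamma+1,\qquad \Psi(t)=t^qF(t).$$
By (7), $F(x)\ge F(e)x^{-\gamma}$ for $x\ge1$, and $F(\varepsilon t)\le F(t)/F(1/\varepsilon)$. Hence
$$F(\varepsilon t)\le C\varepsilon^{-\gamma}F(t),\qquad\Psi(\varepsilon t)\le C\varepsilon\Psi(t)\qquad(0<\varepsilon\le1,\ t>0).\tag8$$

We split sums according to the size of $\Pi_k$. Let $\sigma_i(y)$ be the time of the $i$-th visit of $(\Pi_k)$ to $[y,ey)$. There is $\theta<1$ such that
$$P(\sigma_i(y)<\infty)\le C\theta^iF(y)\qquad(y>0,\ i\ge1).\tag9$$
Indeed, $P(\sigma_1(y)<\infty)\le F(y)$. Choose $m$ with $P(\Pi_k<1/e\text{ for all }k\ge m)\ge\frac12$. After any visit, the conditional probability of $m$ further visits is then at most $\frac12$.

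Since $B_{j+k}\ge B_j\Pi_j/\Pi_{j+k}$, the same argument gives
$$P\big((B_k)\text{ visits }[y,ey)\text{ at least }i\text{ times}\big)\le C\theta^i.\tag{10}$$

**Lemma 6.** For all $t>0$,
$$E\Big(\sum_k\Pi_k1_{\{\Pi_k<t\}}\Big)^q\le C\Psi(t),\qquad E(A\wedge t)^q\le C\Psi(t).$$
In particular, $P(M\ge t)\le G(t)\le CF(t)$.

*Proof.* By Minkowski's inequality, (9) and (8), the $L^q$ norm of the sum is at most
$$\sum_{\ell\ge1}\sum_{i\ge1}te^{1-\ell}\big(C\theta^iF(te^{-\ell})\big)^{1/q}\le C\sum_{\ell\ge1}\Psi(te^{-\ell})^{1/q}\le C\Psi(t)^{1/q}.$$
The second bound follows from $A\wedge t\le t1_{\{M\ge t\}}+\sum_k\Pi_k1_{\{\Pi_k<t\}}$. The last claim follows from $A>M$ and Markov's inequality. ∎

The next lemma is the main estimate. It serves both kinds of excursion.

**Lemma 7.** Let $t>0$, $K\ge1$ and $0<\varepsilon\le1$. Let $N$ be a random variable with values in $\{-1,0,1,\dots\}$ such that
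$$\mathbb P(N\ge j\mid\omega)\le K\Pi_j(1+A_j/t)\qquad(j\ge0).$$
Then $D=\sum_{j=0}^NA_j$ satisfies
$$\mathbb E[(D\wedge t)^q;\ A\le\varepsilon t]\le CK\sqrt\varepsilon\,\Psi(t).$$

*Proof.* **Step 1: some term exceeds $t$.** Let $0=\lambda_0<\lambda_1<\cdots$ be the times of the successive strict minima of $(\Pi_k)$.

Suppose that $A\le\varepsilon t$ and that $j$ is the first index with $A_j>t$. Then $j\ge1$, and for each $i<j$,
$$t\Pi_j<\Pi_jA_j\le\Pi_iA_i\le t\min(\Pi_i,\varepsilon).$$
Thus $j=\lambda_n$ for some $n\ge1$. Applying the hypothesis both at $j$ and at $\lambda_{n-1}$ gives
$$\mathbb P(N\ge j\mid\omega)\le2K\min(\varepsilon,\Pi_{\lambda_{n-1}})\le2K\sqrt\varepsilon\,\Pi_{\lambda_{n-1}}^{1/2}.$$
Now $A_{\lambda_n}$ is independent of $\Pi_{\lambda_{n-1}}$, and $E\Pi_{\lambda_1}^{1/2}<1$. Therefore
$$\mathbb P(A\le\varepsilon t,\ A_j>t\text{ for some }j\le N)\le2K\sqrt\varepsilon\,G(t)\sum_{n\ge1}\big(E\Pi_{\lambda_1}^{1/2}\big)^{n-1}\le CK\sqrt\varepsilon\,F(t).$$
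This event contributes at most $CK\sqrt\varepsilon\,\Psi(t)$ to the expectation.

**Step 2: no term exceeds $t$.** On the rest of $\{A\le\varepsilon t\}$,
$$D=\sum_jA_j1\{j\le N,\ A_j\le t,\ \Pi_jA_j\le\varepsilon t\}.$$
For $\ell\in\mathbb Z$ and $i\ge1$, let $T_{\ell,i}$ be the term of this sum with $j=\sigma_i(e^\ell)$, or zero if that time is infinite.

If $\ell<0$, then on $\{A_j\le t\}$ the hypothesis gives $\mathbb P(N\ge j\mid\omega)\le2Ke^{\ell+1}$. By (9), Lemma 6 and (8),
$$\mathbb ET_{\ell,i}^q\le CKe^\ell\theta^i\,\Psi\big(t\min(1,\varepsilon e^{-\ell})\big)\le CK\theta^i\min(e^\ell,\varepsilon)\Psi(t).$$

If $\ell\ge0$, we discard the condition $j\le N$ and use (7) as well:
$$\mathbb ET_{\ell,i}^q\le C\theta^iF(e^\ell)\Psi(\varepsilon te^{-\ell})\le C\theta^ie^{-q\ell}\Psi(\varepsilon t)\le C\theta^ie^{-\ell}\varepsilon\Psi(t).$$

Both bounds are at most $CK\theta^ie^{-|\ell|/2}\sqrt\varepsilon\,\Psi(t)$. Their $q$-th roots are summable in $(\ell,i)$, so Minkowski's inequality completes the proof. ∎

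## 4. Proofs of Theorem 1 and Corollary 2

For $v>0$, let $\nu(v)=\min\{k:B_k\ge v\}$. This stopping time is finite because $B_k\ge1/\Pi_k$.

**Proposition 8.** Let $t>0$ and $\delta,\varepsilon\in(0,1]$. Put $\nu=\nu(\delta t)$, and split $Y^+$ into $Y'=\sum_{k<\nu}Z_k$ and $Y''=\sum_{k\ge\nu}Z_k$. With $C$ independent of $t,\delta,\varepsilon$,
$$\mathbb P(Y^->t,\ A\le\varepsilon t)\le C\sqrt\varepsilon\,F(t),\tag{11}$$
$$\mathbb E[(Y')^q;\ Y^+<\infty]\le C\delta\,\Psi(t),\tag{12}$$
$$\mathbb P(t<Y''<\infty,\ A_\nu\le\varepsilon t)\le C\delta^{-1}\sqrt\varepsilon\,F(t).\tag{13}$$

*Proof.* For (11), take $N=J$ and $K=1$ in Lemma 7, as (4) permits. By (5) and Markov's inequality, $P_\omega(Y^->t\mid J)\le Ct^{-q}(D\wedge t)^q$. This gives (11).

For (12), by (6) it suffices to bound the $q$-th moment of $\sum_k(A_k\wedge B_k)1_{\{B_k<\delta t\}}$. Consider the term at the $i$-th visit of $(B_k)$ to $[\delta te^{-\ell},\delta te^{1-\ell})$, where $\ell\ge1$. By (10), Lemma 6 and (8), its $q$-th moment is at most
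$$C\theta^i\Psi(\delta te^{1-\ell})\le C\theta^ie^{-\ell}\delta\Psi(t).$$
Minkowski's inequality gives (12).

For (13), condition on $\mathcal F_\nu$. Let primes on $\Pi$ and $A$ refer to the shifted environment $(\rho_{\nu+k})_{k\ge1}$. Put $N=J-\nu$ if $\nu\le J<\infty$, and $N=-1$ otherwise. By (4),
$$P_\omega(N\ge j)\le\frac{\Pi_{\nu+j}A_{\nu+j}}{s_\nu}=\frac{\Pi_j'A_j'}{B_\nu}\le\frac{\Pi_j'A_j'}{\delta t}.$$
So Lemma 7 applies to the shifted environment with $K=1/\delta$. Conclude as for (11), using (6) in place of (5). ∎

**Upper bound.** Take $\delta=\varepsilon=1$ and use $P(A>t)=P(A_\nu>t)\le CF(t)$. This gives
$$\mathbb P(Y^->t)+\mathbb P(2t<Y^+<\infty)\le CF(t).$$
By (8),
$$\mathbb P(t<\mathfrak R<\infty)\le CF(t).\tag{14}$$

**Lower bound.** First we show that
$$w(K):=\sup_{v\ge1}P(B_{\nu(v)}>Kv)\to0\qquad(K\to\infty).\tag{15}$$
Let $\zeta=\min\{k:\Pi_k\le1/v\}$. Then $\nu(v)\le\zeta$ and $\Pi_{\nu(v)}\ge\Pi_\zeta$, so
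$$B_{\nu(v)}/v\le A\cdot(v\Pi_\zeta)^{-1}.$$
The logarithm of the last factor is the overshoot of the random walk $-\log\Pi_k$ over $\log v$. These overshoots are tight by renewal theory, because the walk has finite positive mean. This proves (15).

Now let $K>2$, $t\ge1$ and $\nu=\nu(Kt)$. By (2),
$$P_\omega(Z_\nu>t)\ge\frac1{s_\nu}\Big(1-\frac t{B_\nu}\Big),\qquad P_\omega(Y^+=\infty)=\frac1A\le\frac1{\Pi_\nu A_\nu}=\frac1{s_\nu}\frac{B_\nu}{A_\nu}.$$
On $\{B_\nu\le K^2t,\ A_\nu>K^3t\}$, it follows that $P_\omega(t<Y^+<\infty)\ge(1-2/K)/s_\nu$. Since $A_\nu$ is independent of $\mathcal F_\nu$ and $1/A\le1/s_\nu\le1$,
$$\mathbb P(t<Y^+<\infty)\ge(1-2/K)\big(E[1/A]-w(K)\big)\,G(K^3t).\tag{16}$$

Fix $K>2$ with $w(K)<E[1/A]$. If $P(\rho>1)>0$, Lemma 6 and (8) give $G(K^3t)\ge cG(t)$. Together with (14), this proves Theorem 1. ∎

If $P(\rho>1)>0$, Corollary 2 follows by integrating Theorem 1 against $t^{p-1}dt$ and using (1). If $\rho\le1$ a.s., then $E\rho^p<1$ for every $p$, and (14) with $\gamma>p$ shows that both moments are finite. ∎

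## 5. Proof of Theorem 3

If $G$ is regularly or slowly varying, then $A$ has an infinite moment. By (1), $P(\rho>1)>0$. Thus $F\le G\le CF$ throughout this section.

Assume the hypotheses of (a) until Section 5.6. For $0<p<\kappa$ we have $EA^p<\infty$, hence $E\rho^p<1$. Fatou's lemma gives $E\rho^\kappa\le1$, so $\eta$ is well defined. Moreover,
$$E\eta^\kappa=1,\qquad E[\eta^\kappa|\log\eta|]<\infty,\qquad E[\eta^\kappa\log\eta]=\mu,$$
and $\log\eta$ given $\eta\ne0$ is non-arithmetic. Under these conditions the Kesten–Goldie theorem [Go, Theorem 4.1] states that $V<\infty$ a.s. and
$$P(V>z)\sim C_Vz^{-\kappa},\qquad C_V=\frac{E[V^\kappa-(V-1)^\kappa]}{\kappa\mu}\in(0,\infty).\tag{17}$$
In particular $c_\pm\in(0,\infty)$, and $c_+=\Gamma(1+\kappa)C_VE[1/A]$.

### 5.1 The environment given that $A$ is large

Write $P^t=P(\,\cdot\mid A>t)$. Let $U$ be independent of $(\eta_i)$, with $P(U>x)=x^{-\kappa}$ for $x\ge1$.

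**Lemma 9.** For large $t$ put $h=t/\log t$. Let $a$ and $b$ be the first and last indices with $\Pi_k\ge h$, with $a=b=1$ if there are none. Under $P^t$, as $t\to\infty$,
$$\frac1t\sum_{k\notin[a,b]}\Pi_k\to0\quad\text{and}\quad\sum_{k=a}^b\frac1{\Pi_k}\to0\quad\text{in probability},$$
and
$$\Big(\sum_{k<a}\frac1{\Pi_k},\ \frac At\Big)\Rightarrow(V,U).$$

*Proof.* **First limit.** For $0<\beta<1$, Lemma 6 and (8) give
$$P\Big(\sum_k\Pi_k1_{\{\Pi_k<h\}}>\beta t\Big)\le\frac{C\Psi(h)}{(\beta t)^q}\le\frac{C\beta^{-q}F(t)}{\log t}=o(G(t)).$$
This proves that $P^t(M\ge h)\to1$, and gives the first limit.

**Second limit.** The probability that $\Pi$ reaches $[h,\infty)$, later falls below $\sqrt h$, and then reaches $[h,\infty)$ again is at most $F(h)F(\sqrt h)$. By (9) and the strong Markov property,
$$E\Big[\sum_{k\ge a}\Pi_k^{-1}1_{\{\Pi_k\ge\sqrt h\}};\ M\ge h\Big]\le CF(h)/\sqrt h.$$
Both bounds are $o(G(t))$, since $F(h)\le C(\log t)^\gamma F(t)$ and $F(\sqrt h)=t^{-\kappa/2+o(1)}$. The second limit follows.

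**Third limit.** Fix $L>1$ and define
$$\tau=\inf\{k:\Pi_k>L\},\qquad S_L=\sum_{k<\tau}1/\Pi_k,$$
$$\hat\tau=\inf\{k:\eta_1\cdots\eta_k<1/L\},\qquad V_L=\sum_{k<\hat\tau}\eta_1\cdots\eta_k.$$
Almost surely $\hat\tau<\infty$, and $V_L\uparrow V$ as $L\to\infty$.

Let $f=f(1/\rho_1,\dots,1/\rho_n)$ be bounded and measurable. Then
$$E^t[f;\tau>n]=E\Big[f\,\frac{G\big((t-\sum_{k<n}\Pi_k)/\Pi_n\big)}{G(t)};\ \tau>n\Big].$$
For large $t$, the ratio is at most $G(t/(2L))/G(t)$ on $\{\tau>n\}$. By dominated convergence,
$$E^t[f;\tau>n]\to E[f\,\Pi_n^\kappa;\ \tau>n]=E[f(\eta_1,\dots,\eta_n);\ \hat\tau>n].$$
Subtracting the same relation for $n+1$ gives the corresponding limit on $\{\tau=n+1\}$. The events $\{\hat\tau=n+1\}$ have total probability one, so $S_L\Rightarrow V_L$ under $P^t$.

For $x\ge1$ and bounded continuous $f$,
$$E^t[f(S_L);\ A>xt]=\frac{G(xt)}{G(t)}E^{xt}f(S_L)\to x^{-\kappa}Ef(V_L).$$
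Hence $(S_L,A/t)\Rightarrow(V_L,U)$.

It remains to remove the truncation. With $P^t$-probability tending to one, $\tau\le a$ and $\sum_{k<a}\Pi_k\le t/2$. In that case
$$0\le\sum_{k<a}\Pi_k^{-1}-S_L\le\Delta:=\sum_{k\ge\tau}\Pi_k^{-1}1_{\{\Pi_kA_k>t/2\}}.$$

Fix an integer $m\ge1$. Stop at the first $k\ge\tau$ with $\Pi_k<e^m$, and recall that $\Pi_kA_k$ decreases. This shows that the $P$-probability that $\Delta$ has a nonzero term with $\Pi_k<e^m$ is at most
$$F(L)\,G(te^{-m}/2)\le CF(L)e^{\gamma m}F(t).$$
By (9), (7) and (8), the remaining terms have total $P$-expectation at most
$$C\sum_{\ell\ge m}e^{-\ell}F(e^\ell)F(te^{-\ell-1}/2)\le Ce^{-m}F(t).$$
Thus $P^t(\Delta>\beta)\le C\big(F(L)e^{\gamma m}+e^{-m}/\beta\big)$, uniformly in $t$. Letting $L\to\infty$ and then $m\to\infty$ gives $\lim_{L}\sup_tP^t(\Delta>\beta)=0$ for every $\beta>0$. Since $V_L\uparrow V$, the third limit follows. ∎

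### 5.2 A single trap

On $[1,\infty)\times(0,\infty]\times(0,\infty)$ define the bounded continuous function
$$H(s,u,m)=\frac1{s(1+s/u)}\exp\Big\{-\frac1m\Big(\frac1s+\frac1u\Big)\Big\}.$$

**Lemma 10.** Let a deterministic sequence $r$ and indices $i\le j$ depend on $t$. Suppose that, as $t\to\infty$,
$$\sum_{k=i}^jr_k\to0,\qquad\Big(s_i,\ u_j,\ \frac1t\sum_{k=i}^j\frac1{r_k}\Big)\to(s,u,m),$$
where $(s,u,m)$ is in the domain of $H$. Then
$$P_\omega\Big(\sum_{k=i}^jZ_k>t,\ Y<\infty\Big)\to H(s,u,m).$$

*Proof.* By (2), $W_i\Rightarrow W$, where $W\ge0$ and $P(W>y)=s^{-1}e^{-y/s}$ for $y\ge0$. By (3), $\max_{i\le k\le j}E_\omega|W_k-W_i|\to0$. Since $Z_k=W_k/r_k$,
$$\Big(\frac1t\sum_{k=i}^jZ_k,\ W_j\Big)\Rightarrow(mW,W).$$
By (2), the conditional probability of $\{Y<\infty\}$ given $Z_0,\dots,Z_j$ is $\exp\{-(1/u+o(1))W_j\}$. So the limit is
$$E[e^{-W/u};\ W>1/m]=\int_{1/m}^\infty s^{-2}e^{-y(1/s+1/u)}dy=H(s,u,m).\qquad∎$$

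We use the lemma with two extensions.

* It holds along every sequence of parameters, so its error is uniformly small on compact subsets of the domain of $H$. Hence, if $r$ is random and the hypotheses hold jointly in distribution, the averaged probability tends to $EH(s,u,m)$.
* Replacing the threshold $t$ by $(1-\beta)t$ replaces $m$ by $m/(1-\beta)$, and $H$ is continuous. So the limit is unchanged if we add to $\sum_{k=i}^jZ_k$ a nonnegative term that is $o(t)$ in probability on $\{Y<\infty\}$.

### 5.3 Left excursions

Fix $\varepsilon\in(0,1]$ and condition on $A>\varepsilon t$. Take $a,b$ from Lemma 9 with $\varepsilon t$ in place of $t$. Lemma 10 applies to $[a,b]$ with $(s,u,m)=(V,\infty,\varepsilon U)$. The other generations are negligible, because their quenched mean $\sum_{k\notin[a,b]}\Pi_k$ is $o(t)$ in probability.

Since $G(\varepsilon t)/G(t)\to\varepsilon^{-\kappa}$,
$$\frac{\mathbb P(Y^->t,\ A>\varepsilon t)}{G(t)}\to\int_\varepsilon^\infty E\big[V^{-1}e^{-1/(yV)}\big]\,\kappa y^{-\kappa-1}dy.$$
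By (11) we may let $\varepsilon\to0$. Substituting $z=1/(yV)$ gives
$$\mathbb P(Y^->t)/G(t)\to\Gamma(1+\kappa)E[V^{\kappa-1}]=c_-.$$

### 5.4 Right excursions

Fix $\delta\in(0,1]$. Let $\nu=\nu(\delta t)$ and $x_t=t/B_\nu\le1/\delta$. As $t\to\infty$, we have $\nu\to\infty$ and $s_\nu\to A$ a.s. So every sequence of values of $t$ tending to infinity has a subsequence along which $(s_\nu,x_t)\Rightarrow(s,x)$. Here $s$ has the law of $A$, and by (15),
$$P(x<y)\le w\big(1/(\delta y)\big)\qquad(y>0).\tag{18}$$
In particular $x>0$ a.s. We work along such a subsequence.

Condition on $A_\nu>\varepsilon t$. The pair $(s_\nu,x_t)$ keeps its law and remains independent of the shifted environment. Apply Lemma 9, with $\varepsilon t$ in place of $t$, to the shifted environment, obtaining $1\le a\le b$. Since
$$r_{\nu+k}=\frac{s_\nu x_t}t\,\Pi_k',$$
that lemma has three consequences.

* The interval $[\nu,\nu+a-1]$ satisfies the hypotheses of Lemma 10 in distribution. The limiting parameters are $\big(s,\ sx\varepsilon U,\ V/(sx)\big)$, with $(V,U)$ independent of $(s,x)$.
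* The generations in $[\nu+a,\nu+b]$ have total quenched mean $\frac t{s_\nu x_t}\sum_{k=a}^b1/\Pi_k'$, which is $o(t)$ in probability.
* By (4), $P_\omega(\nu+b<J<\infty)\le\frac{s_\nu x_t}t\sum_{k>b}\Pi_k'$, which tends to $0$ in probability.

Therefore
$$\frac{\mathbb P(t<Y''<\infty,\ A_\nu>\varepsilon t)}{G(t)}\to E\Big[\frac1s\int_\varepsilon^\infty\frac{xy}{1+xy}\exp\Big\{-\frac xV\Big(1+\frac1{xy}\Big)\Big\}\kappa y^{-\kappa-1}dy\Big].$$
By (13) we may let $\varepsilon\to0$. Substituting $v=xy$, we obtain
$$\frac{\mathbb P(t<Y''<\infty)}{G(t)}\to E\Big[\frac1s\int_0^\infty g\big(x(1+1/v)\big)\frac{\kappa\,dv}{(1+v)^{\kappa+1}}\Big],\tag{19}$$
where
$$g(z)=z^\kappa Ee^{-z/V}=\int_0^\infty e^{-y}z^\kappa P(V>z/y)\,dy.$$

By (17) and dominated convergence, $g$ is bounded and $g(z)\to\Gamma(1+\kappa)C_V$ as $z\to\infty$. The measure $\kappa(1+v)^{-\kappa-1}dv$ has mass one. By (18) with $y=\delta^{-1/2}$, the right side of (19) differs from $c_+$ by at most
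$$d(\delta):=\sup_{z\ge\delta^{-1/2}}|g(z)-\Gamma(1+\kappa)C_V|+Cw(\delta^{-1/2}).$$
This bound does not depend on the subsequence, and $d(\delta)\to0$ as $\delta\to0$. Hence
$$\limsup_{t\to\infty}\Big|\frac{\mathbb P(t<Y''<\infty)}{G(t)}-c_+\Big|\le d(\delta).$$

Finally, $\mathbb P(t<Y^+<\infty)\ge\mathbb P(t<Y''<\infty)$. In the other direction, (12) gives, for $\beta>0$,
$$\mathbb P\big((1+\beta)t<Y^+<\infty\big)\le\mathbb P(t<Y''<\infty)+C\beta^{-q}\delta F(t).$$
Divide by $G(t)$ and let $t\to\infty$, then $\delta\to0$, then $\beta\to0$. This gives $\mathbb P(t<Y^+<\infty)\sim c_+G(t)$.

### 5.5 The local limit

Let $Q$ be the transition operator of the chain of Section 2, killed at $0$. It is a self-adjoint contraction on $\ell^2(\pi)$, where $\pi_k=1/r_{k-1}+1/r_k$. Therefore
$$P_\omega(Y=n)=(1-p_1)\,Q^{2n-2}(1,1)=\frac{1-p_1}{\pi_1}\,\big\|Q^{n-1}1_{\{1\}}\big\|^2_{\ell^2(\pi)}$$
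is nonincreasing in $n$, and so is $\mathbb P(Y^\pm=n)$.

By the monotone density theorem [BGT, §1.7], a nonincreasing sequence whose tail sums $T(n)$ are regularly varying with index $-\kappa<0$ is asymptotic to $\kappa T(n)/n$. This completes the proof of (a).

### 5.6 Slow variation

Now let $G$ be slowly varying. Letting $t\to\infty$ and then $K\to\infty$ in (16) gives
$$\liminf_{t\to\infty}\mathbb P(t<Y^+<\infty)/G(t)\ge E[1/A].$$
With $\nu=\nu(\delta t)$ we have $P_\omega(Y''>0)=1/s_\nu$. So (12) and (13) give
$$\mathbb P(2t<Y^+<\infty)\le C\big(\delta+\delta^{-1}\sqrt\varepsilon\big)F(t)+E[1/s_\nu]\,G(\varepsilon t).$$
Dividing by $G(t)$ and letting $t\to\infty$, then $\varepsilon\to0$, then $\delta\to0$ gives the matching upper bound.

For left excursions, $P_\omega(Y^-\le n)$ is $\mathcal F_n$-measurable and $A\ge\Pi_nA_n$. By Fatou's lemma,
$$\liminf_{t\to\infty}\frac{\mathbb P(Y^-\le n,\ A>\varepsilon t)}{G(t)}\ge\liminf_{t\to\infty}E\Big[P_\omega(Y^-\le n)\frac{G(\varepsilon t/\Pi_n)}{G(t)}\Big]\ge\mathbb P(Y^-\le n).$$
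Since $G(\varepsilon t)\sim G(t)$, combining this with (11) yields
$$\limsup_{t\to\infty}\mathbb P(Y^->t)/G(t)\le C\sqrt\varepsilon+\mathbb P(Y^->n).$$
Let $\varepsilon\to0$ and $n\to\infty$. This proves (b). ∎

## 6. Proof of Theorem 4

By the strong law, $\Pi_k=e^{-\mu k+o(k)}$ a.s., and hence $A_k=e^{o(k)}$. For either kind of excursion and any $p\ge1$, (4)–(6) give
$$E_\omega[Y^p;\ Y<\infty]\le C\sum_{n\ge0}\Pi_nA_n\Big(\sum_{j\le n}A_j\Big)^p=\sum_{n\ge0}e^{-\mu n+o(n)}<\infty.$$
This proves the first assertion.

For the second, the growth of $\phi$ allows us to choose $x_n\to\infty$ with $x_n=o(n)$ and $\phi(e^{x_n})\ge e^{2n}$. Then $\#\{n:x_n\le y\}/y\to\infty$ as $y\to\infty$. Choose increasing $y_j\ge1$, $j\ge1$, such that
$$\#\{n:x_n\le y_j\}\ge4^jy_j.$$
Give $\log\rho$ mass $4^{-j}/y_j$ at $y_j$, and put the remaining mass at the negative point that makes $E\log\rho=-1$. Then $\sum_nP(\log\rho\ge x_n)=\infty$. By Borel–Cantelli, $\rho_n\ge e^{x_n}$ infinitely often a.s.

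For the left excursion, $s_n/r_n\ge1+\rho_n$ and $s_n=e^{n+o(n)}$. By (2),
$$P_\omega(Y^->\rho_n)\ge\frac1{s_n}\Big(1-\frac1{1+\rho_n}\Big)^{\rho_n}\ge\frac1{e\,s_n}.$$
Thus $E_\omega\phi(2Y^-)\ge e^{n-o(n)}$ for infinitely many $n$, so this expectation is infinite a.s. ∎
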